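# Parametrices and the Observables of Classical Bulk-Boundary Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Factorization algebras describe the observables of a field theory, including those at the boundary of spacetime. Rabinovich showed that the observables of a classical bulk-boundary system form a factorization algebra, and that those with smooth first derivative give a quasi-isomorphic $P_0$ factorization algebra. We give a short proof which works directly with multilinear functions of the fields. Descent follows from finitely many cutoff functions, and the quasi-isomorphism from a single operator on the fields over each open set. We obtain a chain homotopy equivalence, also for interacting theories. An example shows that ellipticity of the boundary condition, which the original proof uses implicitly, cannot be dropped.

## 1. Introduction

Costello and Gwilliam [CG17, CG21] attach a $P_0$ factorization algebra to every classical Batalin–Vilkovisky (BV) theory on a manifold without boundary. Rabinovich [Rab20] extended their construction to manifolds with boundary, for a class of theories introduced by Butson and Yoo [BY16]. In this paper, we give a simpler proof of Rabinovich's theorem.

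### 1.1. Summary of Results

#### The Theorem

The following combines Theorems 4.3 and 4.5 of [Rab20]. The definitions are recalled in Sections 2 and 4.

**Main Theorem.** Let $(\mathscr E,\mathscr L)$ be a classical bulk-boundary system. Let $\mathrm{Obs}$ denote its classical observables, and $\widetilde{\mathrm{Obs}}$ those with smooth first derivative.

1. $\mathrm{Obs}$ is a factorization algebra, and $\widetilde{\mathrm{Obs}}$ is a sub-factorization algebra.
2. $\widetilde{\mathrm{Obs}}$ carries a Poisson bracket of degree $+1$ which makes it a $P_0$ factorization algebra.
3. If the complex $\mathscr L$ is elliptic, then $\widetilde{\mathrm{Obs}}(U)\to\mathrm{Obs}(U)$ is a chain homotopy equivalence for every open $U$. In particular, it is a quasi-isomorphism.

Ellipticity of $\mathscr L$ is not listed in Definition 2.21 of [Rab20]. However, the proof of (3) given there invokes a result of Gwilliam, Rabinovich, and Williams [GRW20], whose boundary conditions are elliptic by definition. Section 5.2 shows that the quasi-isomorphism can fail without this hypothesis. We prove (1) and (2) without it.

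#### Comparison with the Earlier Proof

The proof in [Rab20], which also appears in [Rab21], first splits the boundary condition off from the space of fields. This presents the observables as a quotient of distributions on $U^k$, to which a Čech homotopy from [CG17] descends. For (3), it covers $U^k$ by products of special open sets and runs a second Čech argument on intersections of $k$ mapping spaces. It then appeals to [CG21] and to Proposition A.1 of [GRW20].

We use none of these steps or results. Two observations replace them.

- If $b$ is a cutoff function supported in one member of a cover, then $F\mapsto F(b\,\cdot,\dots,b\,\cdot)$ is null-homotopic on the Čech complex. Finitely many such operators show that any Čech cycle is a boundary.
- A tensor product of operators preserves smoothness of the first derivative as soon as each factor preserves smooth *linear* observables. Thus (3) needs only one suitable homotopy on the fields, and we give a formula for it.

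Apart from general facts of functional analysis, the only result we quote is the existence of a parametrix for an elliptic operator on a manifold without boundary.

#### Sources of the Ideas

The use of parametrices to compare smooth and distributional sections is due to Atiyah and Bott [AB67]. Filtering by polynomial degree, proving descent with cutoffs, reducing (3) to a linear statement, and the definition of the bracket all come from [CG17, CG21].

Our homotopy near the boundary is a variant of the one in the Poincaré lemma. Related homotopies appear in [GRW20, Rab22, BGS23]. In particular, [Rab22] already replaces boundary evaluation by an average in order to preserve smooth first derivatives. The gluing formula is a Mayer–Vietoris argument in the style of [BT82]. The last step uses the tensor trick and the geometric series of homological perturbation theory.

### 1.2. Conventions

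- Manifolds are second countable, and graded bundles have finite total rank. We work over $\mathbb R$; the proofs are the same over $\mathbb C$.
- The spacetime is $M$. For $U\subset M$ open, $\mathring U=U\setminus\partial M$.
- Script letters denote sheaves of sections, a subscript $c$ denotes compact support, and $E^!=E^*\otimes\mathrm{Dens}$.
- Commutators and tensor products follow the Koszul sign rule. The transpose of $A$ is $A^\vee F=(-1)^{|A||F|}F\circ A$.

### 1.3. Functional-Analytic Conventions

As in [Rab20], our spaces are convenient vector spaces, and homological statements are made in the category $\mathrm{DVS}$ of differentiable vector spaces. We use the following standard facts; see [KM97] and Appendix B of [CG17].

**(a)** $\underline{\mathrm{CVS}}(V^{\widehat\otimes_\beta k},V')$ is the space of bounded $k$-linear maps. Bounded multilinear maps induce multilinear maps in $\mathrm{DVS}$. A smooth family is bounded over compact sets of parameters.

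**(b)** Exactness and direct sums in $\mathrm{DVS}$ are computed on germs of smooth families. These families form sheaves of $C^\infty$-modules, so exactness can equally be tested on families over each parameter manifold. In particular, consider a complex $\prod_{k\ge0}A_k$ whose differential is $d_0$ plus terms raising $k$. If each $(A_k,d_0)$ is exact, then so is this complex, as one sees by solving order by order.

**(c)** For multilinear maps of Fréchet spaces, boundedness, separate continuity, and continuity coincide. Bounded sets of such maps are equicontinuous.

### 1.4. Outline

Section 2 recalls bulk-boundary systems, and Section 3 constructs the homotopy on their fields. Section 4 proves the Main Theorem. Section 5 gives two examples. The Appendix recalls the parametrix of an elliptic complex.

## 2. Bulk-Boundary Systems and Their Fields

In this section, we recall the definitions of [Rab20] and record two immediate consequences.

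**Definition 2.1.** A **BV theory of degree $n$** on a manifold without boundary consists of:

- a graded bundle $E$;
- polydifferential operators $\ell_k$, $k\geq1$, making $\mathscr E[-1]$ an $L_\infty$ algebra, such that $(\mathscr E,Q=\ell_1)$ is elliptic;
- a fiberwise non-degenerate, graded skew pairing $E\otimes E\to\mathrm{Dens}$ of degree $n$, whose integral $\langle\cdot,\cdot\rangle$ makes $\mathscr E_c[-1]$ a cyclic $L_\infty$ algebra.

A theory on $M$ which is **topological normal to the boundary** consists of a bundle, brackets, and a pairing on $M$ which give a BV theory of degree $-1$ on $\mathring M$. It also includes a BV theory $\mathscr E_\partial$ of degree $0$ on $\partial M$, and an identification
$$\mathscr E|_T\cong\Omega^\bullet_{[0,\epsilon)}\,\widehat\otimes\,\mathscr E_\partial$$
over a collar $T=\partial M\times[0,\epsilon)$, compatible with brackets and pairings.

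On $T$ we write a field as $e=e_0+\mathrm dt\,e_1$, where $e_0,e_1$ are $t$-dependent sections of $E_\partial$. Then
$$Qe=Q_\partial e_0+\mathrm dt\,(\partial_te_0-Q_\partial e_1).\tag{2.1}$$
The boundary value of $e$ is $\rho e=e_0|_{t=0}$.

**Definition 2.2.** A **boundary condition** is an isotropic graded subbundle $L\subset E_\partial$ which has an isotropic complement and whose sections are closed under all the brackets. The pair $(\mathscr E,\mathscr L)$ is a **classical bulk-boundary system**. Its fields, denoted $\mathscr E_{\mathscr L}$ in [Rab20], are
$$\mathscr F(U)=\{e\in\mathscr E(U):\rho e\in\mathscr L(U\cap\partial M)\}.$$

The space $\mathscr F(U)$ is Fréchet. It is closed under multiplication by smooth functions, so $\mathscr F_c(U)$ is dense in it. It is also closed under the brackets, because $\rho$ intertwines them. We call a linear functional on $\mathscr F(U)$ **smooth** if it equals $\langle c,\cdot\rangle$ for some $c\in\mathscr F_c(U)$. Such a $c$ is unique.

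**Lemma 2.3.**

1. The $L_\infty$ algebra $\mathscr F_c(U)[-1]$ is cyclic.
2. For $W\subset T$ open, the smooth functionals on $\mathscr F(W)$ are exactly the functionals
$$\lambda_{\alpha,\beta}(e)=\int_W(\alpha\cdot e_0+\beta\cdot e_1)\,\mathrm dt,$$
where $\alpha,\beta$ are smooth $t$-dependent sections of $E_\partial^!$, compactly supported in $W$, and $\beta|_{t=0}$ annihilates $L$.

*Proof.* (1) The identities are multilinear and local, so we may assume that the fields are all supported in $\mathring M$ or all supported in $T$. In $\mathring M$ they hold by definition. In $T$, the identities for $Q_\partial$ and for $\ell_k$ with $k\ge2$ follow from those on $\partial M$ at each fixed $t$. The remaining term $\mathrm dt\,\partial_t$ contributes $\pm\langle\rho e,\rho e'\rangle_\partial$, which vanishes because $L$ is isotropic.

(2) Up to signs, the pairing on $E_\partial$ identifies $c_1$ with $\alpha$ and $c_0$ with $\beta$. Complementary isotropic subbundles each have half the total rank, so $L=L^\perp$. Hence $\rho c$ lies in $L$ exactly when $\beta|_{t=0}$ annihilates $L$. ∎

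## 3. Parametrices with Boundary Conditions

In this section, we show that the identity of $\mathscr F(U)$ is homotopic to a smoothing operator, by a homotopy which respects smooth functionals.

### 3.1. Regular and smoothing operators

Let $V$ be either $\mathscr F(U)$ or the space of sections of a complex of differential operators on a manifold without boundary. In both cases we write $Q$ for the differential, $V^\vee$ for the continuous dual, and $V^{\mathrm{sm}}\subset V^\vee$ for the smooth functionals. In the second case, these are the compactly supported smooth sections of the $!$-dual bundle. The two notions agree for $U\subset\mathring M$. The space $V^{\mathrm{sm}}$ always carries the bornology of compactly supported smooth sections.

**Definition 3.1.** A continuous linear map $A:V_1\to V_2$ is

- **regular** if $A^\vee$ restricts to a bounded map $V_2^{\mathrm{sm}}\to V_1^{\mathrm{sm}}$;
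- **smoothing** if $A^\vee$ is a bounded map $V_2^\vee\to V_1^{\mathrm{sm}}$.

We write $A\equiv A'$ if $A-A'$ is smoothing. A **parametrix** for $V$ is a regular operator $P$ of degree $-1$ with $[Q,P]\equiv1$.

Regular maps are closed under composition, and the smoothing maps form a two-sided ideal among them. The following maps are regular:

- $Q$, by Lemma 2.3(1);
- restriction to a smaller open set;
- multiplication by $b$ followed by extension by zero, $\mathscr F(U')\to\mathscr F(U)$, where $b\in C^\infty(U)$ has support in $U'\subset U$.

The next lemma is classical. Its proof is recalled in the Appendix.

**Lemma 3.2** (cf. [AB67]). An elliptic complex on a manifold without boundary has a parametrix.

### 3.2. Near the boundary

**Lemma 3.3.** Suppose $\mathscr L$ is elliptic. Let $Y\subset\partial M$ be open, let $w:Y\to(0,\epsilon)$ be smooth, and put
$$W=\{(x,t):x\in Y,\ 0\le t<w(x)\}.$$
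Then $\mathscr F(W)$ has a parametrix.

*Proof.* Let $\pi:W\to Y$ be the projection, and write $\pi_*f=\int_0^{w}f\,\mathrm dt$ for integration along its fibers. The chain map $\pi^*:\mathscr L(Y)\to\mathscr F(W)$ is regular, since $\lambda_{\alpha,\beta}\circ\pi^*$ is integration against $\pi_*\alpha$.

The usual homotopy $e\mapsto\int_0^te_1$ retracts $\mathscr F(W)$ onto $\mathscr L(Y)$ by the map $\rho$, which is not regular. We correct it by one term. Choose a degree $0$ bundle projection $p:E_\partial\to L$. Put $\chi(x,t)=\chi_0(t/w(x))$, where $\chi_0\in C_c^\infty([0,1))$ and $\chi_0(0)=1$. Define
$$Ke=\int_0^te_1\,\mathrm ds-\pi^*\pi_*(\chi p\,e_1).$$
This field has no $\mathrm dt$ component, and its boundary value lies in $\mathscr L(Y)$.

Since $p\rho e=\rho e$, integration by parts gives
$$\pi_*(\chi p\,\partial_te_0)=-\rho e-\pi_*\big((\partial_t\chi)p\,e_0\big).$$
Substituting (2.1), we therefore find
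$$[Q,K]=1-\pi^*r,\qquad re=\pi_*\big(-(\partial_t\chi)p\,e_0+[Q_\partial,\chi p]\,e_1\big).\tag{3.1}$$
The map $r$ takes values in $\mathscr L(Y)$, because $Q_\partial$ preserves $\mathscr L$. It is a chain map, because $\pi^*r$ is one and $\pi^*$ is injective.

*The map $K$ is regular.* By Fubini's theorem, $\lambda_{\alpha,\beta}\circ K=\lambda_{0,\beta'}$, where
$$\beta'=\int_t^{w}\alpha\,\mathrm ds-\chi\,p^\vee\pi_*\alpha .$$
This section is smooth, has compact support in $W$, and depends boundedly on $\alpha$. At $t=0$ it equals $(1-p^\vee)\pi_*\alpha$, which annihilates $L$.

*The map $r$ is regular.* For $\mu\in\mathscr L^!_c(Y)$ we have $\mu\circ r=\lambda_{\alpha,\beta}$, where
$$\alpha=-(\partial_t\chi)\,p^\vee\mu,\qquad\beta=\pm[Q_\partial,\chi p]^\vee\mu .$$
The last transpose is that of a differential operator on $Y$, taken at each fixed $t$. Both sections are smooth, depend boundedly on $\mu$, and are supported in the compact set $\operatorname{supp}\chi\cap\pi^{-1}(\operatorname{supp}\mu)$. At $t=0$ the operator $[Q_\partial,\chi p]$ equals $[Q_\partial,p]$, which vanishes on $\mathscr L$. Hence $\beta|_{t=0}$ annihilates $L$.

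Now let $P_Y$ be a parametrix for $\mathscr L(Y)$, given by Lemma 3.2. The operator
$$P_W=K+\pi^*P_Y\,r$$
is regular, and $[Q,P_W]=1-\pi^*(1-[Q,P_Y])\,r\equiv1$. ∎

### 3.3. Arbitrary open sets

**Proposition 3.4.** If $\mathscr L$ is elliptic, then $\mathscr F(U)$ has a parametrix for every open $U\subset M$.

*Proof.* Let $Y=U\cap\partial M$. Using a partition of unity on $Y$, choose $w$ so that the set $W$ of Lemma 3.3 lies in $U$. Then $U=W\cup\mathring U$ and $W\cap\mathring U=\mathring W$. Lemmas 3.2 and 3.3 give parametrices $P_W$, $P_{\mathring U}$, and $P_{\mathring W}$.

Let $\theta,1-\theta$ be a partition of unity subordinate to $W,\mathring U$. The differential operator $\kappa=[Q,\theta]$ is supported in a closed subset of $U$ contained in $\mathring W$. It therefore defines a regular map $\mathscr F(\mathring W)\to\mathscr F(U)$ of degree $1$, and $[Q,\kappa]=0$.

Omitting restriction maps from the notation, put
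$$D=P_W-P_{\mathring U}:\mathscr F(U)\to\mathscr F(\mathring W).$$
Then $[Q,D]\equiv0$, and
$$[Q,\ \theta P_W+(1-\theta)P_{\mathring U}]\equiv1+\kappa D,\qquad[Q,\ \kappa P_{\mathring W}D]\equiv-\kappa D .$$
Hence $P=\theta P_W+(1-\theta)P_{\mathring U}+\kappa P_{\mathring W}D$ is a parametrix. ∎

## 4. The Two Factorization Algebras of Observables

In this section, we prove the Main Theorem. Its three parts follow from Theorems 4.4, 4.5, and 4.6.

### 4.1. Definitions

**Definition 4.1.** Let $\mathcal M_k(U)$ be the space of bounded $k$-linear forms on $\mathscr F(U)$. Let $\mathcal O_k(U)$ be the subspace of graded symmetric forms, which averaging identifies with the coinvariants. The **classical observables** are the commutative dg algebra
$$\mathrm{Obs}(U)=\prod_{k\ge0}\mathcal O_k(U)$$
with the Chevalley–Eilenberg differential $d=d_1+d'$. Here $d_1=-Q^\vee$, with $Q$ acting on tensor powers by the Leibniz rule. The term $d'$ comes from the higher brackets and strictly raises $k$.

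Restriction of fields gives extension maps $\mathrm{Obs}(U')\to\mathrm{Obs}(U)$ for $U'\subset U$. These make $\mathrm{Obs}$ a precosheaf of commutative dg algebras. It is thus a prefactorization algebra, whose structure maps extend observables and then multiply them.

**Definition 4.2.** For $F\in\mathcal M_k(U)$, let
$$\partial_jF:\mathscr F(U)^{k-1}\to\mathscr F(U)^\vee$$
be obtained by leaving the $j$-th argument free. We say that $F$ has **smooth first derivative** if every $\partial_jF$ is a bounded map into $\mathscr F(U)^{\mathrm{sm}}$.

Such forms make up a convenient vector space $\widetilde{\mathcal M}_k(U)$. A subset is bounded if it is bounded in $\mathcal M_k(U)$ and its images under the $\partial_j$ are bounded sets of maps into $\mathscr F(U)^{\mathrm{sm}}$. We put
$$\widetilde{\mathcal O}_k=\mathcal O_k\cap\widetilde{\mathcal M}_k,\qquad\widetilde{\mathrm{Obs}}=\prod_{k\ge0}\widetilde{\mathcal O}_k .$$

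**Lemma 4.3.**

1. Every bounded subset of $\mathcal M_k(U)$ is supported in a compact set $Z\subset U$. That is, its members vanish whenever one argument vanishes near $Z$.
2. If $A_1,\dots,A_k:\mathscr F(U')\to\mathscr F(U)$ are regular, then $(A_1\otimes\dots\otimes A_k)^\vee$ is a bounded map $\widetilde{\mathcal M}_k(U)\to\widetilde{\mathcal M}_k(U')$. If they are all smoothing, it is a bounded map $\mathcal M_k(U)\to\widetilde{\mathcal M}_k(U')$.

*Proof.* (1) By equicontinuity, one estimate $|F(e_1,\dots,e_k)|\le C\prod_j\|e_j\|_{C^m(Z)}$ holds for the whole subset.

(2) This follows from the formula
$$\partial_j\big((A_1\otimes\dots\otimes A_k)^\vee F\big)=\pm A_j^\vee\circ\partial_jF\circ\bigotimes_{i\ne j}A_i .\qquad∎$$

*Remark.* The definition in [Rab20] asks only that $\partial_jF$ take values in $\mathscr F(U)^{\mathrm{sm}}$. This is equivalent to ours. By (1), the values lie in the Fréchet space of fields supported in one compact set, so boundedness follows from the closed graph theorem and fact (c).

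### 4.2. The Poisson bracket

The argument here is the usual one with Hamiltonian vector fields.

**Theorem 4.4.** $\widetilde{\mathrm{Obs}}(U)$ is a dg subalgebra of $\mathrm{Obs}(U)$, and it carries a Poisson bracket of degree $+1$ for which $d$ is a derivation. Extension maps preserve $\widetilde{\mathrm{Obs}}$ and its bracket. Observables extended from disjoint open sets have zero bracket.

*Proof.* A formal vector field is a series of bounded symmetric maps $\mathscr F(U)^k\to\mathscr F(U)$, $k\geq0$. It acts on $\mathrm{Obs}(U)$ as a derivation. For example, $d$ is the action of the vector field $\mathbf Q$ whose coefficients are the $\ell_k$.

Say that a vector field has *compact type* if its coefficients are bounded maps into $\mathscr F_c(U)$. The commutator of two such fields has compact type. So does the commutator of one with $\mathbf Q$, because the $\ell_k$ are local.

All these vector fields restrict to $\mathscr F_c(U)$, where the pairing is a constant two-form $\omega$. By density, we may check identities there. Write $\delta$ for the de Rham differential on formal forms, and take signs with respect to total degree. We use the Cartan formulas
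$$\mathrm{Lie}_\eta=[\iota_\eta,\delta],\qquad[\mathrm{Lie}_\eta,\iota_\xi]=\iota_{[\eta,\xi]} .$$
In each polynomial degree these are finite identities between composites of multilinear maps, so they hold in infinite dimensions.

An observable $F$ has smooth first derivative exactly when there is a vector field $\xi_F$ of compact type with
$$\iota_{\xi_F}\omega=(-1)^{|F|}\delta F .$$
The coefficients of $\xi_F$ are then the maps $\partial_kF_k$, up to non-zero constants. The Leibniz rule gives
$$\xi_{FG}=F\xi_G+(-1)^{|F||G|}G\xi_F,$$
so $\widetilde{\mathrm{Obs}}(U)$ is a subalgebra. Define
$$\{F,G\}=\xi_FG=(-1)^{|G|}\iota_{\xi_F}\iota_{\xi_G}\omega .$$
The first expression is a derivation in $G$ of degree $|F|+1$. The second gives $\{F,G\}=-(-1)^{(|F|+1)(|G|+1)}\{G,F\}$.

Now let $\eta$ be $\mathbf Q$ or $\xi_F$. Then $\mathrm{Lie}_\eta\omega=0$. For $\mathbf Q$ this is Lemma 2.3(1), and for $\xi_F$ it follows from $\delta^2F=0$. Hence, for $G\in\widetilde{\mathrm{Obs}}(U)$,
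$$\iota_{[\eta,\xi_G]}\omega=\mathrm{Lie}_\eta\,\iota_{\xi_G}\omega=(-1)^{|\eta|+|G|}\delta(\eta G).$$
Thus $\eta G$ has smooth first derivative, and
$$\xi_{\eta G}=[\eta,\xi_G].\tag{4.1}$$
For $\eta=\mathbf Q$, this says that $d$ preserves $\widetilde{\mathrm{Obs}}(U)$ and is a derivation of the bracket. For $\eta=\xi_F$, it gives closure under the bracket and the Jacobi identity. The formulas for $\xi_{FG}$ and $\xi_{\eta G}$ also show that all three operations are bounded.

Finally, the vector field of an extended observable is obtained by restricting the inputs of $\xi_F$ and extending its output by zero. So extension preserves smooth first derivatives and brackets. If $F$ and $G$ come from disjoint open sets, the outputs of $\xi_F$ vanish on the open set of $G$, and $\xi_FG=0$. ∎

### 4.3. The Weiss cosheaf condition

An open cover $\{U_i\}$ of $U$ is a **Weiss cover** if each finite subset of $U$ lies in some $U_i$. A prefactorization algebra $\mathcal A$ is a **factorization algebra** if, for every Weiss cover, the augmented Čech complex
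$$\cdots\to\bigoplus_{i_0,i_1}\mathcal A(U_{i_0}\cap U_{i_1})\to\bigoplus_{i_0}\mathcal A(U_{i_0})\to\mathcal A(U)\tag{4.2}$$
has exact total complex. For observables, the sums are completed with respect to polynomial degree. This is the convention of [CG17, CG21], and it is the statement that [Rab20] verifies, one polynomial degree at a time.

**Theorem 4.5.** $\mathrm{Obs}$ and $\widetilde{\mathrm{Obs}}$ are factorization algebras.

*Proof.* By fact (b), it suffices to treat $\mathcal A=\mathcal O_k$ and $\mathcal A=\widetilde{\mathcal O}_k$ with differential $d_1$. These occupy finitely many cohomological degrees. It therefore suffices to show that (4.2) is exact for the Čech differential $\check\partial$ alone. For $k=0$ it is the augmented chain complex of a simplex, so let $k\ge1$.

Let $b\in C_c^\infty(U_i)$, and let $B$ act on each summand of (4.2) by
$$(BF)(e_1,\dots,e_k)=F(be_1,\dots,be_k).$$
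By Lemma 4.3(2), the same formula defines bounded maps $\mathcal A(U')\to\mathcal A(U_i\cap U')$, natural in $U'\subset U$. Let $s$ apply this map and send the summand indexed by $(i_0,\dots,i_q)$ to the one indexed by $(i,i_0,\dots,i_q)$. Then $\check\partial s+s\check\partial=B$. Hence $1-B$ is chain homotopic to the identity, and so is any finite product of such operators.

Let $z$ be a germ of a smooth family of cycles. It is enough to find such a product which kills $z$, since $z$ is then a boundary.

The germ $z$ has finitely many components. By Lemma 4.3(1), they are all supported in one compact set $Z\subset U$. By the Weiss condition and compactness of $Z^k$, there are functions $b_1,\dots,b_m$ as above and open sets $O_1,\dots,O_m$ such that
$$b_n=1\text{ on }O_n,\qquad Z^k\subset O_1^k\cup\dots\cup O_m^k .$$
We claim that $F'=(1-B_1)\cdots(1-B_m)F$ vanishes for each component $F$ of $z$.

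For $x\in Z$, let $O(x)$ be the intersection of those $O_n$ which contain $x$. These sets and $U\setminus Z$ form a finite open cover of $U$, and $F'$ is supported in $Z$. By a partition of unity, it suffices to evaluate $F'$ on fields $e_j$ supported in $O(x_j)$, where $x_1,\dots,x_k\in Z$.

Choose $n$ with $x_1,\dots,x_k\in O_n$. Then $b_ne_j=e_j$ for all $j$, so every form in the image of $1-B_n$ vanishes on $(e_1,\dots,e_k)$. The operators $B_1,\dots,B_m$ commute, so $F'$ is such a form. ∎

### 4.4. The homotopy equivalence

**Theorem 4.6.** If $\mathscr L$ is elliptic, then $\widetilde{\mathrm{Obs}}(U)\to\mathrm{Obs}(U)$ is a chain homotopy equivalence for every open $U$. The inverse and the homotopies are bounded and do not lower polynomial degree.

*Proof.* Call a bounded operator on $\mathrm{Obs}(U)$ *regular* if it restricts to a bounded operator on $\widetilde{\mathrm{Obs}}(U)$. Call it *smoothing* if it is a bounded map into $\widetilde{\mathrm{Obs}}(U)$. Again the smoothing operators form an ideal, and we write $\equiv$ for congruence modulo this ideal. By Theorem 4.4, $d$ and $d'$ are regular.

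It suffices to find a regular $\mathbf H$ with $[d,\mathbf H]\equiv1$. Then $1-[d,\mathbf H]$ is a homotopy inverse to the inclusion, and $\mathbf H$ supplies both homotopies.

Let $P$ be the parametrix of Proposition 3.4, so that $S=1-[Q,P]$ is a smoothing chain map. Put
$$h_k=\sum_{j=1}^kS^{\otimes(j-1)}\otimes P\otimes1^{\otimes(k-j)} .$$
The sum for $[Q,h_k]$ telescopes to $1-S^{\otimes k}$. On $\mathcal O_k(U)$, let $H$ be $h_k^\vee$ followed by symmetrization, and let $\Sigma=(S^{\otimes k})^\vee$. On constants, this means $H=0$ and $\Sigma=1$. By Lemma 4.3(2), $H$ is regular and $\Sigma$ is smoothing. Symmetrization commutes with $d_1$, so
$$[d_1,H]=1-\Sigma .$$
This proves the theorem for free theories.

In general, $[d,H]=1+N-\Sigma$, where $N=[d',H]$ is regular and strictly raises polynomial degree. The series
$$J=(1+N)^{-1}=\sum_{n\ge0}(-N)^n$$
is finite in each polynomial degree, so $J$ is regular. Since $d$ commutes with $[d,H]$, we have $[d,N]=[d,\Sigma]\equiv0$. It follows that $[d,J]=-J[d,N]J\equiv0$. Hence $\mathbf H=HJ$ satisfies
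$$[d,\mathbf H]=(1+N-\Sigma)J-H[d,J]\equiv1 .\qquad∎$$

This completes the proof of the Main Theorem.

## 5. Examples

In this section, we write out the parametrix in the simplest case and show that the hypothesis of Theorem 4.6 cannot be omitted.

### 5.1. Topological Mechanics

Let $\mathscr E=\Omega^\bullet_{[0,1)}\otimes V$ for a symplectic vector space $V$, and let $L\subset V$ be Lagrangian. The boundary is a point, so we may take $P_Y=0$. The parametrix is then $K$, and (3.1) gives the constant field
$$Se=-\int_0^1\chi'(t)\,p\,e_0(t)\,\mathrm dt .$$
Thus the homotopy inverse $\Sigma$ evaluates an observable on a weighted average of the $L$-component of the field.

### 5.2. A Non-Elliptic Boundary Condition

Consider abelian Chern–Simons theory $\mathscr E=\Omega^\bullet_M[1]$ on $M=\mathbb R^2_{x,y}\times[0,\infty)$. Let $L$ be spanned by $\mathrm dx$ and $\mathrm dx\wedge\mathrm dy$. It is isotropic, it has the isotropic complement spanned by $1$ and $\mathrm dy$, and its sections form a subcomplex. It therefore satisfies Definition 2.2. This is a Lorentzian chiral boundary condition of the kind studied in [BGS23]. Its differential is $\pm\partial_y$, which is not elliptic.

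**Proposition 5.1.** For this system, $\widetilde{\mathrm{Obs}}(M)\to\mathrm{Obs}(M)$ is not a quasi-isomorphism.

*Proof.* Consider the linear observable $\lambda(A)=A_x(0,0,0)$ on one-forms. It is closed, because the zero-forms in $\mathscr F(M)$ vanish on $\partial M$.

Suppose its class comes from $\widetilde{\mathrm{Obs}}(M)$. The theory is free, so $\lambda$ then differs from a smooth linear functional by an exact one. For each $f\in C^\infty(\mathbb R)$, the field $f(x)\,\mathrm dx$ is closed and satisfies the boundary condition, so exact functionals vanish on it. We obtain $g\in C_c^\infty(\mathbb R)$ with $f(0)=\int fg\,\mathrm dx$ for all $f$, which is impossible. ∎

## Appendix A. The Parametrix of an Elliptic Complex

In this Appendix, we recall the proof of Lemma 3.2. We quote the following facts about properly supported pseudodifferential operators on a manifold without boundary, which need not be compact [Hör85, §18.1].

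- They are closed under composition and transposition, and they act continuously on smooth sections and on compactly supported smooth sections. Hence they are regular.
- Those with smooth kernel send compactly supported distributions continuously to compactly supported smooth sections. Hence they are smoothing.
- Every principal symbol is realized by such an operator. An elliptic one has a properly supported two-sided inverse modulo operators with smooth kernel.

*Proof of Lemma 3.2.* Let $\sigma$ be the principal symbol of $Q$. It is exact away from the zero section. Choose fiber metrics and put
$$\tau=\sigma^*(\sigma\sigma^*+\sigma^*\sigma)^{-1}.$$
This map inverts $\sigma:(\ker\sigma)^\perp\to\operatorname{im}\sigma$ and vanishes on $(\operatorname{im}\sigma)^\perp$. So $\sigma\tau+\tau\sigma=1$, and each component of $\tau$ is homogeneous of order opposite to the corresponding component of $\sigma$.

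Let $R$ be properly supported with principal symbol $\tau$. Then $\Delta=[Q,R]$ has order $0$ and principal symbol $1$, and it commutes with $Q$. Let $\Gamma$ be an inverse of $\Delta$ modulo smooth kernels, chosen in each cohomological degree. Then
$$\Gamma Q\equiv\Gamma Q\Delta\Gamma=\Gamma\Delta Q\Gamma\equiv Q\Gamma .$$
Hence $[Q,R\Gamma]\equiv\Delta\Gamma\equiv1$, and $R\Gamma$ is a parametrix. For a real complex, we take its real part. ∎
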